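\documentclass[prl,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Size-independent extended unitarity and absence of skin effect in driven Hatano-Nelson quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hatano-Nelson quasicrystal whose imaginary vector potential oscillates as $h\cos\omega t$ has been reported to escape the \textit{skin effect} only below a critical $h$ that vanishes in the thermodynamic limit. In this Letter, we prove that the protection survives this limit. For hopping $J$ and any real potential bounded by $V$, the Floquet operator is exactly similar to a unitary one when $\omega>4J\mathcal I_0(h)+2V$, with bounds independent of the size $L$ and of the boundary condition. The quasienergies are then real (\textit{extended unitarity}), and the eigenstates cannot accumulate anywhere. At $V=0$ this threshold is exact for every $h\neq0$. Below $4J\mathcal I_0(h)$, a finite fraction of the quasienergies of a long open chain with a weak quasiperiodic potential is complex. Nevertheless, the skin effect does not return: at any $h$ and $\omega$, all but an arbitrarily small fraction of the eigenstates are extended if the potential is weak enough. The driving frequency thus provides a size-independent way to switch off light funneling.
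\end{abstract}

\maketitle

\textit{Introduction-}
Asymmetric hopping, as in the Hatano-Nelson (HN) model \cite{HN}, pushes the eigenstates of an open chain to one edge. This \textit{skin effect} (SE) makes the spectrum highly sensitive to the choice between open and periodic boundary conditions (OBC and PBC) \cite{Yao}. A time-periodic drive, on the other hand, can stabilize a non-Hermitian system by making its Floquet operator similar to a unitary one, a property called \textit{extended unitarity} (EU) \cite{Gong}.

The two phenomena meet when the asymmetry itself oscillates. Longhi \cite{Longhi} showed that the clean ring then has real quasienergies, whereas the open chain has parametric resonances, which at weak drive are confined to $\omega<4J$. Chakrabarty and Datta \cite{CD} added an Aubry-Andr\'e-Harper (AAH) potential and noted that the time-averaged Hamiltonian is Hermitian. Under OBC their numerics showed EU and no SE up to a critical asymmetry $h_c\propto1/L$, independent of the frequency, and complex quasienergies with SE beyond it. Recently, Li, Wang and Song \cite{LWS} studied translation-invariant two-step drives. From a projection onto two resonant modes and from numerics, they concluded that the open chain becomes unstable when the band fills the Floquet zone, with scale-free localization beyond that point. These works do not give a bound that is uniform in $L$ for a chain with a potential driven at finite amplitude and frequency.

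In this Letter, we obtain such a bound. It replaces $h_c\propto1/L$ by a range of $h$ that is independent of $L$ and grows without limit with $\omega$. We also prove that the bound is sharp at $V=0$, and that for a weak AAH potential the loss of EU is not accompanied by the SE. All the results are analytical.

\textit{Model and methods-}
We consider the single-particle Hamiltonian of Ref.~\cite{CD},
\begin{equation}
\mathcal H(t)=a(t)S+b(t)S^\dagger+\sum_{n=1}^Lv_n\ket n\bra n,
\label{H}
\end{equation}
where $a=Je^{h\cos\omega t}$, $b=Je^{-h\cos\omega t}$, $J>0$ and $L\ge3$. Here $S=\sum_{n<L}\ket{n+1}\bra n$ under OBC, and $\ket1\bra L$ is added under PBC. The potential is real with $|v_n|\le V$. The AAH potential is $v_n=V\cos(2\pi\alpha n)$ with $\alpha=(\sqrt5-1)/2$. Both $a$ and $b$ have the time average $J'=J\mathcal I_0(h)$, where $\mathcal I_0$ is the modified Bessel function.

The Floquet operator $U=U(T,0)$, with $T=2\pi/\omega$, has eigenvalues $e^{-i\epsilon_jT}$. The quasienergies $\epsilon_j$ are defined modulo $\omega$ and counted with algebraic multiplicity. Our analysis rests on the symmetry
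\begin{equation}
\mathcal H(t+T/2)=\mathcal H^\dagger(t).
\label{sym}
\end{equation}

\textit{Results and discussions-}
We proceed in two steps. We first treat frequencies above a threshold, for any potential, and then the frequencies below it.

The first result holds for every piecewise continuous matrix $\mathcal H(t)$ obeying Eq.~(\ref{sym}), in any dimension and with any number of bands. For a real constant $E_0$, let
\begin{equation}
\Theta=\int_0^{T/2}\!\|\mathcal H-E_0\|\,dt,\quad
\Gamma=\frac12\int_0^{T/2}\!\|\mathcal H-\mathcal H^\dagger\|\,dt .
\end{equation}

\begin{theorem}
If $\Theta<\pi/2$, then
\begin{equation}
U=\eta^{-1/2}e^{-i\mathcal H_{\rm eff}T}\eta^{1/2},
\label{similar}
\end{equation}
where $\mathcal H_{\rm eff}$ is Hermitian, $\eta>0$, and $\|\eta\|\|\eta^{-1}\|\le\kappa=e^{2\Gamma}/\cos\Theta$. In particular, EU holds and $\|U^k\|^2\le\kappa$ for all integers $k$. Moreover, $U$ has a basis of normalized eigenstates $\psi_j$ with
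\begin{equation}
\kappa^{-1}\le\sum_j|\psi_j(n)|^2\le\kappa\quad\text{at every site }n.
\label{noskin}
\end{equation}
\end{theorem}

\begin{proof}
A constant shift changes only a phase, so we set $E_0=0$. Let $A=U(T/2,0)$. The matrix $[U(t,0)^\dagger]^{-1}$ obeys the Schr\"odinger equation with Hamiltonian $\mathcal H^\dagger(t)$. By Eq.~(\ref{sym}) it propagates the second half of the period, so that
\begin{equation}
U=(A^\dagger)^{-1}A .
\end{equation}
Let $\psi(t)$ be a solution with $\|\psi(0)\|=1$. The unit vector $\psi/\|\psi\|$ moves on the real unit sphere with speed at most $\|\mathcal H\|$, and turns by at most $\Theta$ in half a period. Meanwhile $\ln\|\psi\|$ changes by at most $\Gamma$. Hence $\eta=(A+A^\dagger)/2$ satisfies
\begin{equation}
e^{-\Gamma}\cos\Theta\le\eta\le e^{\Gamma}.
\label{eta}
\end{equation}
We may therefore write $A=\eta^{1/2}(1-iB)\eta^{1/2}$ with $B$ Hermitian. Then $\eta^{1/2}U\eta^{-1/2}=(1+iB)^{-1}(1-iB)$, which is Eq.~(\ref{similar}) with $\mathcal H_{\rm eff}=(2/T)\arctan B$.

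For an orthonormal eigenbasis $\phi_j$ of $B$, the vectors $\chi_j=\eta^{-1/2}\phi_j$ are eigenstates of $U$, and $\sum_j\ket{\chi_j}\bra{\chi_j}=\eta^{-1}$. Each $\|\chi_j\|^2$ lies between the extreme eigenvalues of $\eta^{-1}$. Normalizing the $\chi_j$ gives Eq.~(\ref{noskin}).
\end{proof}

The angle estimate comes from the convergence theory of the Magnus series \cite{Casas}, and the algebra of $(A^\dagger)^{-1}A$ is classical \cite{DJ}. For two-step drives, the half-period amplitude appears in Ref.~\cite{LWS} as a sign attached to each Bloch mode. The new point is that it defines a metric that is positive on the whole Hilbert space, including any states bound to edges or impurities.

For Eq.~(\ref{H}) we have $\|\mathcal H\|\le a+b+V$ and $\|\mathcal H-\mathcal H^\dagger\|\le4J\sinh|h|$. Since $\int_0^{T/2}(a+b)\,dt=J'T$, we obtain our main result.

\begin{theorem}
Let
\begin{equation}
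\omega>\omega_*=4J\mathcal I_0(h)+2V .
\label{main}
\end{equation}
For every $L$, every real potential with $|v_n|\le V$ and either boundary condition, the conclusions of Theorem 1 hold with
\begin{equation}
\kappa=\frac{e^{2JT\sinh|h|}}{\cos(\pi\omega_*/2\omega)} .
\label{kappa}
\end{equation}
Furthermore, the two spectra can be paired so that
\begin{equation}
\sum_{j=1}^L|\epsilon_j^{\rm OBC}-\epsilon_j^{\rm PBC}|\le2\kappa J'.
\label{bc}
\end{equation}
\end{theorem}

Equation~(\ref{bc}) is proved in Sec.~S.1 of the supplemental material. Both signatures of the SE are thus excluded. By Eq.~(\ref{noskin}), any $\ell$ sites carry at most $\kappa\ell$ of the total weight $L$ of the eigenstates. By Eq.~(\ref{bc}), cutting the ring shifts the quasienergies by $\mathcal O(1/L)$ on average. Expanding $A$ in powers of $T$ shows that $\mathcal H_{\rm eff}$ differs from the time-averaged Hamiltonian of Ref.~\cite{CD} by $\mathcal O(1/\omega)$, uniformly in $L$.

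Theorem 2 contradicts the reported scaling of $h_c$. For $J=1$, $V=0.5$ and $\omega=4\pi$, it guarantees EU for all $|h|\le2.3$ and all $L$, whereas Ref.~\cite{CD} finds $h_c\simeq0.2$ at $L=144$. At $h=0.2$, Eq.~(\ref{kappa}) gives $\kappa<1.52$, which rules out the complex spectrum and the skin modes in Figs.~3(c,d) of that work. A possible cause is round-off \cite{Feng}, since the eigenbasis of $\mathcal H(0)$ there has a condition number of order $e^{hL}\approx3\times10^{12}$. We have not tested this explanation.

We now lower the frequency. Quasienergy is conserved only modulo $\omega$, so for $\omega<4J'$ several momenta can propagate at the same quasienergy, and the edges mix them. The next two theorems, proved in Secs.~S.2--S.6, concern the AAH potential under OBC and include $V=0$.

\begin{theorem}
Fix any $J$, $h$, $\omega$ and $\delta>0$. There are $V_0,C,L_0>0$ such that the following holds for $0\le V\le V_0$ and $L\ge L_0$. At least $(1-\delta)L$ quasienergies satisfy $|{\rm Im}\,\epsilon|\le C/L$, and every normalized eigenstate belonging to one of them obeys
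\begin{equation}
|\psi(n)|^2\le C/L\quad\text{at every site }n.
\end{equation}
\end{theorem}

\begin{theorem}
Let $h\neq0$ and $\omega<4J\mathcal I_0(h)$. There are $V_0,c>0$ such that, for each $0\le V\le V_0$ and all sufficiently large $L$, at least $cL$ quasienergies have ${\rm Im}\,\epsilon\ge c/L$.
\end{theorem}

In both theorems $V_0$ is independent of $L$. Theorem 3 shows that no asymmetry, however large, localizes these states at an edge. Together with Theorem 4, it shows that the absence of SE does not require EU. For the drive (\ref{H}), they establish the behavior expected from Ref.~\cite{LWS} and extend it to a quasicrystal.

These results settle the clean open chain. There $\|aS+bS^\dagger\|<a+b$, since equality would need $\psi\ne0$ with $S\psi=S^\dagger\psi$ and $\psi(1)=0$, which is impossible. Theorem 1 therefore also covers $\omega=4J'$, and for $V=0$, $h\neq0$,
\begin{equation}
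\text{EU holds for every }L\iff\omega\ge4J\mathcal I_0(h).
\label{iff}
\end{equation}
This extends the weak-drive cutoff $4J$ of Ref.~\cite{Longhi} to all amplitudes. At weak drive, Theorem 1 is also sharp for potentials that are not small, as shown in Sec.~S.7.

\begin{theorem}
(i) For the open AAH chain, let $W$ be the supremum over $L$ of the spectral width at $h=0$. Let $\omega_c$ be the supremum of the frequencies at which EU fails for some $L$. Then $\omega_c\le W+4J\sinh|h|$, and $\lim_{h\to0}\omega_c=W$ for all but countably many $V$.

(ii) Every ring with a nonconstant potential has a frequency at which EU fails for all small $h\neq0$.
\end{theorem}

By (ii), the reality of the PBC spectrum at all frequencies, reported in Ref.~\cite{CD}, is special to the clean ring.

\textit{Switch for light funneling-}
A light funnel joins two HN chains of opposite asymmetry \cite{Weidemann}, and Ref.~\cite{CD} proposed to switch it by tuning $h$ through $h_c$. When both chains are driven, Eq.~(\ref{sym}) still holds and $\|\mathcal H\|\le2Je^{|h|}+V$. Theorem 1 then applies for $\omega>4Je^{|h|}+2V$, with $\kappa$ independent of $L$. If every site is excited incoherently with unit intensity, the intensity at site $n$ after $k$ periods is $\sum_{n'}|\bra nU^k\ket{n'}|^2$. This lies between $\kappa^{-1}$ and $\kappa$ everywhere, including the interface. A fast modulation therefore turns off a funnel of any length.

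\textit{Conclusions-}
We have shown that an oscillating imaginary vector potential produces exact EU and removes the SE in the thermodynamic limit, for any potential, whenever $\omega>4J\mathcal I_0(h)+2V$. The threshold is exact for the clean open chain. Below it, EU is lost in weak quasicrystals while most eigenstates stay extended. Our low-frequency results require $V\le V_0$, for which we give no numerical value, and they leave a fraction $\delta$ of the states uncontrolled. Stronger potentials at low frequency, the exact threshold when both $h$ and $V$ are finite, and the localization transition at finite $\omega$ are not determined here.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
Supplemental material for ``Size-independent extended unitarity and absence of skin effect in driven Hatano-Nelson quasicrystals''
\end{center}

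\noindent\textbf{S.1. Insensitivity to the boundary condition}\medskip

Multiply the bond that closes the ring by $s\in[0,1]$. The estimates leading to Eq.~(\ref{kappa}) hold for every $s$. The Hermitian matrix $B$ is analytic in $s$, so its eigenvalues $\beta_j$ and eigenvectors $\phi_j$ can be chosen analytic \cite{Kato}. Put $q_j=\bra{\chi_j}A\ket{\chi_j}=1-i\beta_j$, so that $\epsilon_jT/2=-\arg q_j$.

Since $A\chi_j=q_j\eta\chi_j$ and $A^\dagger\chi_j=\bar q_j\eta\chi_j$, the derivatives of $\chi_j$ contribute only a real term to $\partial_sq_j/q_j$. As $|q_j|\ge1$,
\[
\frac T2\sum_j|\partial_s\epsilon_j|\le\sum_j|\bra{\chi_j}\partial_sA\ket{\chi_j}|\le\|\eta^{-1}\|\,\|\partial_sA\|_1 ,
\]
where $\|\cdot\|_1$ is the trace norm. Duhamel's formula and $\|\partial_s\mathcal H\|_1=a+b$ give $\|\partial_sA\|_1\le e^\Gamma J'T$. Using Eq.~(\ref{eta}) and integrating over $s$, we obtain Eq.~(\ref{bc}).

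\bigskip\noindent\textbf{S.2. Floquet channels and reflection at an edge}\medskip

A Floquet state of the open chain satisfies
\begin{equation}
i\dot\psi_n=a\psi_{n-1}+b\psi_{n+1}+v_n\psi_n,\qquad \psi_n(t+T)=e^{-i\epsilon T}\psi_n(t),
\label{floq}
\end{equation}
with $\psi_0=\psi_{L+1}=0$. We regard each $\psi_n$ as an element of $L^2(0,T)$, extended by the second relation.

\textit{Channels.} Let $\tau_\pm(t)=(J/J')\int_0^te^{\pm h\cos\omega t'}dt'$. These functions are odd and increasing, and $\tau_\pm(t+T/2)=\tau_\mp(t)+T/2$. At $V=0$ the equation of motion has the solutions $z^nf_z(t)$, where
\[
f_z=\exp[-iJ'(\tau_+/z+\tau_-z)] .
\]
They have quasienergy $\epsilon$ if $z=z_m^{\pm1}$, with
\[
J'(z_m+1/z_m)=\epsilon+m\omega,\qquad m\in\mathbb Z .
\]
We take $|z_m|<1$ for ${\rm Im}\,\epsilon>0$. We continue $z_m$ across real intervals that avoid the thresholds $\pm2J'$ modulo $\omega$.

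At a real $\epsilon=E$, finitely many channels are \textit{open}, meaning $|E+m\omega|<2J'$. For these, $z_m=e^{-ik_m}$ with $0<k_m<\pi$. Their velocity is $u_m=2J'\sin k_m$, and $\partial_\epsilon z_m=iz_m/u_m$. The other channels are \textit{closed} and have $|z_m|<1$. We write $Z={\rm diag}(z_m)$, $u={\rm diag}(u_m)$ and $\sigma={\rm diag}((-1)^m)$. We denote by $\mathcal P$ and $\mathcal Q$ the projections on the open and closed channels. Direct substitution gives
\begin{equation}
f_{z_m^{\pm1}}(t+T/2)=(-1)^me^{-i\epsilon T/2}f_{z_m^{\mp1}}(t),\qquad
f_{z_m^{\pm1}}=e^{-i(\epsilon+m\omega)\tau_\pm}e^{\pm i\gamma z_m},
\label{modes}
\end{equation}
where $\gamma(t)=J'(\tau_+-\tau_-)$ is periodic.

Define $F_\pm:\ell^2(\mathbb Z)\to L^2(0,T)$ by $F_\pm c=\sum_mc_mf_{z_m^{\pm1}}$. Dropping the factor $e^{\pm i\gamma z_m}$ gives operators $F_\pm^0$. These are isomorphisms, being Fourier series in the variable $\tau_\pm$. Since $z_m=\mathcal O(1/|m|)$, the operator $Z$ and the differences $F_\pm-F_\pm^0$ are Hilbert-Schmidt. Therefore
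\[
\mathcal M(c,d)=(F_+c+F_-Zd,\;F_+Zc+F_-d)
\]
is an isomorphism plus a compact operator.

To see that $\mathcal M$ is invertible, define for each $w=z_m^{\pm1}$
\[
\mathcal W_w(\phi,\chi)=\frac1T\int_0^T\frac{a\phi/w-b\chi}{f_w}\,dt .
\]
If Eq.~(\ref{floq}) holds at site $n$ with $v_n=0$, integrating $\partial_t(\psi_n/f_w)$ over a period gives
\begin{equation}
\mathcal W_w(\psi_n,\psi_{n+1})=w\,\mathcal W_w(\psi_{n-1},\psi_n).
\label{wr}
\end{equation}
Hence $\mathcal W_w(f_z,zf_z)=0$ for channel values $z\neq w$. For $z=w$ it equals $J'(1/w-w)\neq0$. The $\mathcal W_w$ thus recover every $c_m$ and $d_m$ from $\mathcal M(c,d)$. So $\mathcal M$ is injective, and invertible by the Fredholm alternative.

\textit{Recursion.} We attach to each bond the amplitudes $\xi_n=(c_n,d_n)=\mathcal M^{-1}(\psi_n,\psi_{n+1})$. The potential at site $n$ is absorbed by replacing $\psi_{n-1}$ with $\psi_{n-1}+v_n\psi_n/a$. This replaces $\xi_{n-1}$ with $(1+v_nG)\xi_{n-1}$, where $G$ is bounded and analytic in $\epsilon$. By Eq.~(\ref{wr}), Eq.~(\ref{floq}) implies
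\begin{equation}
c_n=Z\tilde c,\qquad \tilde d=Zd_n,\qquad\text{where }(\tilde c,\tilde d)=(1+v_nG)\xi_{n-1}.
\label{rec}
\end{equation}
Conversely, under Eq.~(\ref{rec}) both bonds give $\psi_n=F_+Z\tilde c+F_-Zd_n$. This series can be differentiated term by term in $L^2$, which yields Eq.~(\ref{floq}).

By Eq.~(\ref{modes}), $F_+$ and $F_-$ are invertible simultaneously. In that case put $r=-F_+^{-1}F_-$, so that $F_-^{-1}F_+=-\sigma r\sigma$. Then
\begin{equation}
\psi_0=F_+(c_0-rZd_0),\qquad \psi_{L+1}=F_-(d_L-\sigma r\sigma Zc_L).
\label{ends}
\end{equation}

\begin{lemma}
On a real interval free of thresholds, $F_+$ is invertible except at isolated points. If $h\ne0$, the matrix element $r_{10}$ has only isolated zeros there.
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem, it suffices to find one point of the upper half-plane where $F_+$ is invertible and, for $h\neq0$, $r_{10}\neq0$. Take $\epsilon=iJ'(s-1/s)$ with $s\to\infty$, so that $z_0=-i/s$. The factor $e^{-i\epsilon\tau_+}$ cancels in $(F_+^0)^{-1}F_+$, and $|z_m|\le2J'/|\epsilon+m\omega|$. Therefore
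\[
\|(F_+^0)^{-1}F_+-1\|^2\le C\sum_m|z_m|^2=\mathcal O(1/s),
\]
and $F_+$ is invertible for large $s$.

The vector $(F_+^0)^{-1}f_{1/z_0}$ consists of the Fourier coefficients, in $\tau_+$, of $e^{i\gamma/z_0}=e^{-s\gamma}$. For $h\neq0$, the function $\gamma$ has a single nondegenerate minimum $\gamma_0$ per period, because $\dot\gamma=2J\sinh(h\cos\omega t)$. By Laplace's method, the $m=1$ coefficient of $e^{-s(\gamma-\gamma_0)}$ has modulus $(c_*+o(1))s^{-1/2}$ with $c_*>0$. The whole vector has norm $\mathcal O(s^{-1/4})$. Thus $e^{s\gamma_0}|r_{10}|=(c_*+o(1))s^{-1/2}+\mathcal O(s^{-3/4})\neq0$.
\end{proof}

\textit{Conserved flux.} For real $\epsilon=E$ and a real potential, consider
\[
\mathcal J_n=\frac{e^{-iET/2}}{iT}\int_0^T\Big[a(t)\overline{\psi_{n+1}(t+T/2)}\psi_n(t)-b(t)\overline{\psi_n(t+T/2)}\psi_{n+1}(t)\Big]dt .
\]
Integrating $\partial_t[\overline{\psi_n(t+T/2)}\psi_n(t)]$ over a period shows that $\mathcal J_n=\mathcal J_{n-1}$. The flux is a bounded quadratic form in $\xi_n$. For $|z|=1$ we have $\overline{f_z}=1/f_{1/z}$. So, if $\xi_n$ has only open components, Eq.~(\ref{modes}) and the values of $\mathcal W_w$ give
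\begin{equation}
\mathcal J_n=\sum_{m\ \rm open}(-1)^mu_m\big(|c_{n,m}|^2-|d_{n,m}|^2\big).
\label{flux}
\end{equation}
Apply this to the clean half-line solution with $d_0=\mathcal Pd_0$ and $c_0=rZd_0$. Its flux vanishes because $\psi_0=0$, and its closed components decay as $n\to\infty$. Hence the open-channel reflection matrix satisfies
\begin{equation}
\rho^\dagger\sigma\rho=\sigma,\qquad \rho=u^{1/2}\mathcal Pr\mathcal Pu^{-1/2}.
\label{pu}
\end{equation}

\bigskip\noindent\textbf{S.3. Elimination of the closed channels}\medskip

We call a closed real interval $I$ \textit{regular} if it contains no threshold, has $\nu\ge1$ open channels, and $F_+$ is invertible on it. We also require that the $u_m$ are distinct on $I$, and that $I$ is short enough for $z_m^{\pm1}/z_{m'}^{\pm1}$ to be injective on it for any two different open modes. Among the points of a Floquet zone that have an open channel, all but a closed countable set lie inside regular intervals. From now on $I$ is regular, $V$ is small and $L$ is large. Constants may depend on $J,h,\omega,I$, but not on $V$ or $L$.

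Let $x_n=(\mathcal Pc_n,\mathcal Pd_n)\in\mathbb C^{2\nu}$ and $D={\rm diag}(Z\mathcal P,Z^{-1}\mathcal P)$. Equation~(\ref{rec}) reads
\begin{equation}
x_n=Dx_{n-1}+v_nG_1\xi_{n-1},\quad
\mathcal Qc_n=Z\mathcal Qc_{n-1}+v_nG_2\xi_{n-1},\quad
\mathcal Qd_{n-1}=Z\mathcal Qd_n+v_nG_3\xi_{n-1},
\label{split}
\end{equation}
with bounded analytic $G_i$. For the moment we impose only the closed parts of the boundary conditions,
\begin{equation}
\mathcal Q(c_0-rZd_0)=0,\qquad \mathcal Q(d_L-\sigma r\sigma Zc_L)=0 .
\label{closedbc}
\end{equation}
On a small complex neighborhood of $I$ there is a $p<1$ with $\|Z\mathcal Q\|\le p^3$ and $\|D^{\pm1}\|\le p^{-1/2}$. Fix a bond $n_0$, prescribe $x_{n_0}$, and use the norms $\sup_np^{j|n-n_0|}\|\xi_n\|$ with $j=1,2$.

Consider first $V=0$, with arbitrary sources added to Eqs.~(\ref{split}) and (\ref{closedbc}). We solve for $x$ outward from $n_0$, for $\mathcal Qc$ from the left end, and for $\mathcal Qd$ from the right end. All three sums are geometric in either norm, and the two conditions (\ref{closedbc}) are coupled only by a term $\mathcal O(p^L)$. The solution operator is thus bounded uniformly in $L$ and $n_0$.

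For small $V$, a Neumann series then gives a unique solution, analytic in $\epsilon$, with
\begin{equation}
\|\xi_n\|\le Cp^{-|n-n_0|}\|x_{n_0}\| .
\label{slave}
\end{equation}
Since $n_0$ is arbitrary, $\|\xi_n\|\le C\|x_n\|$ and $x_{n+1}=M_nx_n$ with $M_n=D+\mathcal O(V)$. Iterating the last two equations in (\ref{split}) also gives
\begin{equation}
\|\mathcal Qd_0\|\le C(V+p^L)\|x_0\|,\qquad\|\mathcal Qc_L\|\le C(V+p^L)\|x_L\| .
\label{small}
\end{equation}

The same construction works on the infinite chain, without Eq.~(\ref{closedbc}), for $v_n=V\cos2\pi(\theta+n\alpha)$ with $|{\rm Im}\,\theta|\le2$. There the closed components are $\mathcal O(V)\|x_n\|$. By uniqueness, $x_{n+1}=M(\epsilon,\theta+n\alpha)x_n$, where $M=D+\mathcal O(V)$ is analytic in both variables and 1-periodic in $\theta$.

At $\theta=0$, the infinite-chain solution with a given unit vector $x_n$ violates Eq.~(\ref{closedbc}) by $\mathcal O(p^{-n})$ and $\mathcal O(p^{-(L-n)})$. In the $j=2$ norm centered at $n$, these sources have size $\mathcal O(p^n+p^{L-n})$. This bounds the difference between the two values of $\xi_n$, and the first equation in (\ref{split}) gives
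\begin{equation}
\|M_n-M(\epsilon,n\alpha)\|\le CV(p^n+p^{L-n}).
\label{compare}
\end{equation}

\bigskip\noindent\textbf{S.4. Bloch waves and the quantization condition}\medskip

We remove the quasiperiodic part of $M$ by the standard KAM iteration \cite{KAM}. The Lipschitz norm below is the supremum plus the Lipschitz constant in $E$.

\begin{lemma}
There is a closed set $\mathcal K\subset I$ with $|I\setminus\mathcal K|=\mathcal O(V^{1/4})$ such that, for $E\in\mathcal K$,
\[
M(E,\theta)Q(\theta)=Q(\theta+\alpha)D_\infty,\qquad Q=1+\mathcal O(V^{1/2}),\qquad D_\infty={\rm diag}(\Omega,\Omega^{-1}).
\]
Here $\Omega$ is a diagonal unitary $\nu\times\nu$ matrix, and $D_\infty-D=\mathcal O(V)$ in the Lipschitz norm on $\mathcal K$.
\end{lemma}

\begin{proof}
For $V=0$ take $\mathcal K=I$ and $Q=1$. Otherwise, let $\|P\|_j=\sum_ke^{2\pi2^{-j}|k|}\|\hat P_k\|_{\rm Lip}$, where $\hat P_k$ are the Fourier coefficients in $\theta$ and $E$ ranges over the set retained so far. These norms are submultiplicative. Suppose that after $j$ steps the matrix is $D_j+P_j(\theta)$, with $D_j$ diagonal, independent of $\theta$ and $\mathcal O(V)$-close to $D$ in the Lipschitz norm. Initially $D_0=D$ and $\|P_0\|_0\le CV$.

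Put $b_j=2^{-j}V^{1/4}$. We discard the $E$ for which
\[
|e^{2\pi ik\alpha}D_{j,\mu'}-D_{j,\mu}|<b_j(1+|k|)^{-2}\quad\text{for some }\mu\neq\mu',\ k\in\mathbb Z .
\]
The numbers $\pm1/u_m$ are distinct, so $D_{j,\mu}/D_{j,\mu'}$ is a bi-Lipschitz function of $E$. The discarded measure is therefore $\mathcal O(b_j)$. For $\mu=\mu'$ and $k\neq0$ the inequality never holds, since $|e^{2\pi ik\alpha}-1|\ge{\rm const}/|k|$ for the golden mean.

Let $[P_j]$ be the diagonal part of the mean of $P_j$. Dividing Fourier coefficients by these divisors solves
\[
Y(\theta+\alpha)D_j-D_jY(\theta)=P_j-[P_j],\qquad \|Y\|_{j+1}\le C\,16^jb_j^{-2}\|P_j\|_j .
\]
The change of basis $1+Y$ produces $D_{j+1}=D_j+[P_j]$ and
\[
P_{j+1}=(1+Y(\theta+\alpha))^{-1}\big(P_jY(\theta)-Y(\theta+\alpha)[P_j]\big).
\]
For a suitable constant $C'$, the numbers $y_j=C'64^{j+1}V^{-1/2}\|P_j\|_j$ thus satisfy $\|Y\|_{j+1}\le y_j$, $y_{j+1}\le y_j^2$ and $y_0=\mathcal O(V^{1/2})$. The induction closes, and the iteration converges to $Q$ and a diagonal $D_\infty$ with the stated bounds.

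Each column $\mu$ of $Q$ now gives an infinite-chain solution $\xi_n=D_{\infty,\mu}^n(\mathbf e_\mu+\mathcal O(V^{1/2}))$, uniformly in $n$. By Eq.~(\ref{flux}), its flux is $|D_{\infty,\mu}|^{2n}(\pm u_m+\mathcal O(V^{1/2}))$. Conservation forces $|D_{\infty,\mu}|=1$.

Finally, $\overline{\psi_n(-t)}$ is also a bounded solution, and $\overline{f_z(-t)}=f_{1/z}(t)$ for $|z|=1$. Up to a constant phase, its amplitudes are $\overline{D_{\infty,\mu}}^{\,n}(\mathbf e_{\mu'}+\mathcal O(V^{1/2}))$, where $\mu'$ is the opposite mode of the same channel. But the $\mu'$ component of $Q^{-1}x_n$ is exactly proportional to $D_{\infty,\mu'}^n$. All powers of $D_{\infty,\mu'}/\overline{D_{\infty,\mu}}$ therefore stay close to 1, so this ratio equals 1.
\end{proof}

Now let $E\in\mathcal K$ and $\epsilon=E+\zeta/L$, with $\zeta$ in a fixed compact set. Below, $o(1)$ tends to zero as $V+1/L\to0$, uniformly in $E$, $\zeta$ and $n$. Put $\Lambda={\rm diag}(u^{-1},-u^{-1})$, so that $\partial_\epsilon D=i\Lambda D$. By Lemma 2 and Eq.~(\ref{compare}),
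\[
Q((n+1)\alpha)^{-1}M_nQ(n\alpha)=D_\infty e^{i\Lambda\zeta/L}+\mathcal O\big(V^{1/2}/L+L^{-2}+V(p^n+p^{L-n})\big).
\]
The errors sum to $o(1)$ and $D_\infty$ is unitary. Hence
\begin{equation}
x_n=\big[D_\infty^ne^{i\Lambda\zeta n/L}+o(1)\big]x_0,\qquad0\le n\le L .
\label{prop}
\end{equation}

The remaining boundary conditions form a $2\nu\times2\nu$ system,
\[
\mathcal B(\epsilon)x_0:=\big(\mathcal P(c_0-rZd_0),\,\mathcal P(d_L-\sigma r\sigma Zc_L)\big)=0 .
\]
Using Eqs.~(\ref{small}) and (\ref{prop}) and taking a Schur complement, we find
\begin{equation}
\det(\Omega^Le^{i\zeta/u})\det\mathcal B=g(\zeta)+o(1),\qquad
g(\zeta)=\det\big[1-(\rho\,\Phi\,e^{i\zeta/u})^2\big].
\label{sec}
\end{equation}
Here $\Phi=\sigma Z\Omega^L$ is diagonal and unitary on the open channels, and all matrices in $g$ are evaluated at $E$.

A zero $\epsilon_0$ of $\det\mathcal B$ of order $k$ is a quasienergy of multiplicity at least $k$. To see this, write $(\psi_n(0))_{n=1}^L=\Psi(\epsilon)x_0$. Equation~(\ref{ends}) and Duhamel's formula give $(U-e^{-i\epsilon T})\Psi=N\mathcal B$ with $N$ analytic. Also, $\Psi(\epsilon_0)$ is injective on $\ker\mathcal B(\epsilon_0)$, since $\mathcal M$ is invertible. The local Smith form of $\mathcal B$ provides analytic vectors $x^{(i)}(\epsilon)$, independent at $\epsilon_0$, with $\mathcal Bx^{(i)}=\mathcal O((\epsilon-\epsilon_0)^{k_i})$ and $\sum_ik_i=k$. The Taylor coefficients of $\Psi x^{(i)}$ in the variable $e^{-i\epsilon T}$ form Jordan chains of $U$ of lengths $k_i$. Their eigenvectors are independent, which proves the claim.

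\bigskip\noindent\textbf{S.5. Absence of SE at any frequency (Theorem 3)}\medskip

The clean density of states $\mathcal N(E)=\sum_{m\ \rm open}1/(\pi u_m)$ integrates to 1 over a Floquet zone. Choose finitely many disjoint regular intervals in one zone that carry at least $1-\delta/2$ of it. Let $I$ be one of them.

The function $g$ is a sum of at most $3^\nu$ exponentials $e^{i\lambda\zeta}$ with bounded coefficients and $0\le\lambda\le2\pi\mathcal N(E)$. The two extreme coefficients have modulus 1, because $|\det\rho|=1$ by Eq.~(\ref{pu}). The other exponents differ from the extreme ones by at least $\min_m1/u_m$. All the zeros of $g$ therefore lie in a strip $|{\rm Im}\,\zeta|\le R_0$, uniformly in $E$ and $\Phi$.

We use the classical count for such sums \cite{Langer}. If the exponents span a length $\lambda_{\max}$, the number of zeros with real part in a segment of length $R$ differs from $R\lambda_{\max}/2\pi$ by at most a constant depending only on the number of terms. Here this gives $R\mathcal N(E)+\mathcal O(1)$ zeros.

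Divide $I$ into cells of length $R/L$, dropping the last incomplete one. In each cell that meets $\mathcal K$, choose an $E\in\mathcal K$ and apply Eq.~(\ref{sec}). The functions $g$ range over a compact family that does not contain the zero function. So, for fixed $R$ and small enough $V+1/L$, Hurwitz's theorem gives at least $R\mathcal N(E)-C_1$ zeros of $\det\mathcal B$ with ${\rm Re}\,\epsilon$ inside the cell and $|{\rm Im}\,\epsilon|\le(R_0+1)/L$. The constant $C_1$ does not depend on $R$. Summing over the cells, we find at least
\[
L\Big[\int_I\mathcal N\,dE-\frac{C_1|I|}{R}-o(1)\Big]
\]
quasienergies. Choosing first $R$ large and then $V_0+1/L_0$ small, the intervals together yield at least $(1-\delta)L$.

Every eigenstate at one of these quasienergies satisfies Eqs.~(\ref{split}) and (\ref{closedbc}). By Eqs.~(\ref{slave}) and (\ref{prop}) and the invertibility of $\mathcal M$,
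\[
C^{-1}\|x_0\|^2\le\int_0^T\big(|\psi_n|^2+|\psi_{n+1}|^2\big)dt\le C\|x_0\|^2\qquad\text{on every bond.}
\]
Equation~(\ref{floq}) then bounds $\dot\psi_n$ in $L^2$, so $|\psi_n(0)|^2\le C\|x_0\|^2$. The norm of the state changes by a bounded factor within a period, so $\|\psi(0)\|^2\ge L\|x_0\|^2/C$. This proves Theorem 3.

\bigskip\noindent\textbf{S.6. Loss of EU below the threshold (Theorem 4)}\medskip

For $\omega<4J'$, the channels $0$ and $1$ are both open on $(-2J',2J'-\omega)$. By Lemma 1, this range contains a regular interval $I$ with an interior point $E_*$ where $r_{10}\neq0$. Split $\rho(E_*)$ into blocks of even (e) and odd (o) channels. Equation~(\ref{pu}) gives $\rho_{ee}^\dagger\rho_{ee}=1+\rho_{oe}^\dagger\rho_{oe}$ with $\rho_{oe}\neq0$. Hence $|\det\rho_{ee}|>1$, and $\rho_{ee}$ has spectral radius greater than 1.

We first find phases $\Phi_*$ for which $g$ has a nonreal zero. Let $\Phi_w$ equal 1 on the even channels and $w$ on the odd ones. The polynomial ${\rm Tr}(\rho\Phi_w)^k$ equals ${\rm Tr}\,\rho_{ee}^k$ at $w=0$. If $\rho\Phi_w$ had spectral radius at most 1 for all $|w|=1$, the maximum principle would give $|{\rm Tr}\,\rho_{ee}^k|\le\nu$ for all $k$, which is impossible. So the spectral radius exceeds 1 for some $|w|=1$.

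The spectral radius of $\rho\Phi_we^{-y/u}$ is continuous in $y$ and tends to 0 as $y\to\infty$. It thus equals 1 at some $y_*>0$. Multiplying $\Phi_w$ by a common phase, we obtain a diagonal unitary $\Phi_*$ with $g(iy_*)=0$.

By Rouch\'e's theorem and Eq.~(\ref{sec}), there are neighborhoods $I_*$ of $E_*$ and $\mathcal U$ of $\Phi_*$ with the following property for small $V+1/L$. Whenever $E\in\mathcal K\cap I_*$ and $\Phi(E)\in\mathcal U$, there is a quasienergy within $y_*/2L$ of $E+iy_*/L$.

It remains to show that the phases visit $\mathcal U$ often, which is the equidistribution idea used for quantum graphs \cite{BG}. Choose a real trigonometric polynomial $\Pi$ on the $\nu$-torus that has positive mean and lies below the indicator function of $\mathcal U$. For a nonzero integer vector $l$, the analytic function $\sum_ml_m/u_m(E)$ is not identically zero. Indeed, when it is continued to $E=-2J'-m\omega$, with $m$ the largest index for which $l_m\neq0$, exactly one term diverges. We can therefore pick an interval $I'\subset I_*$ on which this function has no zero for any of the finitely many nonzero harmonics $l$ of $\Pi$.

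Write $\Omega={\rm diag}(e^{i\varphi_m})$. By Lemma 2, $\varphi_m=-k_m+\mathcal O(V)$ in the Lipschitz norm, and $-\partial_Ek_m=1/u_m$. For small $V$, each $l\cdot\varphi$ is thus bi-Lipschitz on $\mathcal K\cap I'$ and maps Lebesgue measure to an absolutely continuous measure. By the Riemann-Lebesgue lemma, the nonzero harmonics drop out of $\int_{\mathcal K\cap I'}\Pi(\Phi(E))\,dE$ as $L\to\infty$.

The set of $E\in\mathcal K\cap I'$ with $\Phi(E)\in\mathcal U$ consequently has measure bounded below by a positive constant for large $L$. A single quasienergy accounts for a range of $E$ of length at most $y_*/L$. There are therefore at least $cL$ distinct quasienergies with ${\rm Im}\,\epsilon\ge y_*/2L$. This proves Theorem 4.

\bigskip\noindent\textbf{S.7. Weak drive (Theorem 5)}\medskip

Let $\mathcal H_0$ be the Hamiltonian at $h=0$, with eigenvalues $E_i$ and eigenvectors $\phi_i$. Take $E_0$ at the center of its spectrum. Then $\|\mathcal H-E_0\|\le W/2+2J\sinh|h|$, and Theorem 1 gives the upper bound in (i).

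For the converse we use degenerate perturbation theory, as Ref.~\cite{Longhi} does for the clean chain. We have $\mathcal H=\mathcal H_0+hK\cos\omega t+\mathcal O(h^2)$, where $K=J(S-S^\dagger)$ is anti-Hermitian. Suppose that $K_{ij}=\bra{\phi_i}K\ket{\phi_j}\neq0$ and $\omega=E_i-E_j>0$. On the eigenspace of $e^{-i\mathcal H_0T}$ with eigenvalue $\lambda_0=e^{-iE_jT}$, the first-order correction to $U$ is $-ih\lambda_0$ times the compression of
\[
\int_0^T\cos\omega t\;e^{i\mathcal H_0t}Ke^{-i\mathcal H_0t}\,dt .
\]
This compression is anti-Hermitian and has the nonzero entry $TK_{ij}/2$. It thus has an eigenvalue $i\mu$ with real $\mu\neq0$. Then $U$ has an eigenvalue $\lambda_0(1+h\mu+o(h))$ \cite{Kato}, and EU fails for all small $h\neq0$.

On a ring, $\bra{n+1}[\mathcal H_0,K]\ket n=J(v_{n+1}-v_n)$. For a nonconstant potential the commutator is nonzero, so $K_{ij}\neq0$ for some $E_i>E_j$. This proves (ii).

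On the open chain at $V=0$, $[\mathcal H_0,K]=2J^2(\ket1\bra1-\ket L\bra L)$. For even $L$, the highest and lowest eigenvectors have opposite parity and do not vanish at the ends. The element of $K$ between them is therefore nonzero. The levels of an open chain are simple, so this element is analytic in $V$ and has only isolated zeros. Outside a countable set of $V$, it is nonzero for all even $L$. Hence $\liminf_{h\to0}\omega_c$ is at least the spectral width of every even chain. By interlacing, these widths increase to $W$, which completes the proof of (i).

\end{document}
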